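\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hd}{\mathcal{H}_\delta}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title[Convergence and non-convergence]{Long-time behavior for the porous medium equation:\\ the energy threshold\\ and a solution with no asymptotic profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sign-changing solutions of the Porous Medium Equation in a bounded connected open set, with zero boundary data. We show that the rescaled solution need not converge as time goes to infinity. For every exponent $m>1$ and every dimension $N\ge 3$, we construct a domain, smooth except at one point, and a solution whose limit points fill a circle of solutions of the sublinear Lane-Emden equation.

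We also extend the small energy convergence theorem of Brasco and Volzone to a closed, scale invariant condition on the datum. By our example, the energy threshold is optimal in the class of bounded connected open sets.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Fix $m>1$ and write
\[
\Phi(s)=|s|^{m-1}s,\qquad \alpha=\frac1{m-1},\qquad q=\frac{m+1}{m},\qquad f(s)=\Phi^{-1}(s)=|s|^{q-2}s.
\]
This paper is about the {\it Porous Medium Equation} in a bounded open set $\Omega\subset\R^N$,
\begin{equation}\label{PME}
\left\{\begin{array}{rcll}
\partial_t u&=&\Delta\Phi(u),&\mbox{ in }\Omega\times(0,+\infty),\\
u&=&0,&\mbox{ on }\partial\Omega\times(0,+\infty),\\
u(\cdot,0)&=&u_0,&\mbox{ in }\Omega,
\end{array}\right.
\end{equation}
for data of arbitrary sign. We call $U$ a {\it profile} if $\phi=\Phi(U)\in W^{1,2}_0(\Omega)$ solves the sublinear Lane-Emden equation
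\begin{equation}\label{LE}
-\Delta\phi=\alpha\,f(\phi),\qquad\mbox{ in }\Omega.
\end{equation}
Each profile gives the separable solution $t^{-\alpha}U$. The basic question is whether $t^\alpha u(\cdot,t)$ always converges to one profile.

The answer is positive if $u_0\ge0$, by Aronson and Peletier \cite{AP}, and if $N=1$, by V\'azquez \cite[Theorem 2.6]{Va}. In general, every limit point of $t^\alpha u(\cdot,t)$ is a profile, by Langlais and Phillips \cite{LP}. It is nontrivial when $u_0\not\equiv0$, by the lower bounds of Alikakos and Rostamian \cite{AR} and of Bungert and Burger \cite{BB}. What is at stake is thus the uniqueness of the limit point. For $N\ge2$, Brasco and Volzone \cite{BV} proved it for data of small energy in $C^1$ domains. Franzina and Volzone \cite{FV} obtained a fractional counterpart. We know of no general convergence theorem at higher energies, and of no earlier counterexample.

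For semilinear heat equations, bounded solutions converge if the nonlinearity is analytic, by Simon \cite{Si}. Pol\'a\v{c}ik and Rybakowski \cite{PR} and Pol\'a\v{c}ik and Simondon \cite{PS} produced non-convergent solutions by designing a suitable $x$-dependent nonlinearity. That freedom is absent in \eqref{PME}, where the nonlinearity is a given power, which fails to be analytic only at $0$.

\subsection{Main results}
Equation \eqref{LE} is the Euler-Lagrange equation of
\[
\F(\varphi)=\frac12\int_\Omega|\nabla\varphi|^2\,dx-\frac\alpha q\int_\Omega|\varphi|^q\,dx,\qquad\varphi\in W^{1,2}_0(\Omega).
\]
Let $\Lambda_1<0$ be its minimum and let $\Lambda_2$ be the infimum of its critical values larger than $\Lambda_1$. If $\Omega$ is connected, the minimizers are $\pm w$, where $w=w_\Omega$ is the unique positive solution of \eqref{LE}. The main theorem of \cite{BV} says that $t^\alpha u(\cdot,t)$ converges uniformly to $f(w)$ or to $-f(w)$, provided $\Omega$ is connected and $C^1$, and $\F(\Phi(u_0))<\Lambda_2$. We first record an elementary extension.

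\begin{teo}\label{teo:conv}
Let $m>1$ and let $\Omega\subset\R^N$ be a bounded connected open set. Let $u_0\not\equiv0$ satisfy $\Phi(u_0)\in W^{1,2}_0(\Omega)$ and
\begin{equation}\label{threshold}
\min_{s>0}\F(s\,\Phi(u_0))\le\Lambda_2.
\end{equation}
Then $t^\alpha u(\cdot,t)$ converges to a profile $U\not\equiv0$ in $L^p(\Omega)$, for every $p<\infty$. Either $\Phi(U)=\pm w$, or $\F(\Phi(U))=\Lambda_2$ and $u_0$ is a positive multiple of $U$. The convergence is uniform if $w$ vanishes continuously on $\partial\Omega$, in particular if $\partial\Omega$ is $C^1$.
\end{teo}

One would like to drop \eqref{threshold} altogether. Our main result shows that this is impossible. We denote by $R_\vartheta$ the rotation of angle $\vartheta$ in the $(x_1,x_2)$-plane, acting on functions.

\begin{teo}\label{teo:main}
Let $N\ge3$, $m>1$ and $0<\gamma<1$. There exist a bounded connected open set $\Omega\subset\R^N$ and $u_0\in L^\infty(\Omega)$, with $\Phi(u_0)\in W^{1,2}_0(\Omega)$, such that:
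\begin{itemize}
\item[\it (i)] $\Omega$ is a domain of revolution and $\partial\Omega$ is $C^\infty$, except at one point;
\item[\it (ii)] $\F(\Phi(u_0))<(1-\gamma)\,\Lambda_1\le(1-\gamma)\,\Lambda_2$;
\item[\it (iii)] the set of limit points of $t^\alpha u(\cdot,t)$ in $L^{m+1}(\Omega)$, as $t\to+\infty$, is a circle
\[
\{R_\vartheta U\,:\,0\le\vartheta<2\pi\}
\]
of pairwise distinct profiles.
\end{itemize}
In particular, $t^\alpha u(\cdot,t)$ has no limit, not even in the sense of distributions.
\end{teo}

By {\it (ii)}, Theorem \ref{teo:conv} becomes false if $\Lambda_2$ is replaced by $(1-\gamma)\Lambda_2$ in \eqref{threshold}, however small $\gamma>0$ is.

\begin{oss}[What remains open]
Our domain is not Lipschitz at the exceptional point. We do not know whether convergence can fail when the whole boundary is $C^1$, or when $N=2$.
\end{oss}

\subsection{Methods of proof}
In a domain of revolution, the minimizers of $\F$ among functions with $R_\pi\varphi=-\varphi$ form a circle. We call them {\it dipoles}. Take a chain of chambers $A_0,\dots,A_J$ along the axis, joined by very small windows, each carrying a dipole with angle $\vartheta_j$. We prove that, on a slow time scale, the angles obey the Kuramoto-type system
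\begin{equation}\label{ODE}
M_j\,\dot\vartheta_j=\sin(\vartheta_{j+1}-\vartheta_j)-\sin(\vartheta_j-\vartheta_{j-1}),\qquad j=0,\dots,J,
\end{equation}
where $M_j>0$, $\vartheta_{-1}=\vartheta_0$ and $\vartheta_{J+1}=\vartheta_J$. The quantity $\sum_j M_j\vartheta_j$ is conserved. A twisted chain therefore acts as a torsion spring: while it unwinds, it turns $A_0$. The point is that a chain of arbitrarily small size can store enough twist to give $A_0$ a full turn. We attach infinitely many such chains, each one much smaller and slower than the previous one.

The reduction to \eqref{ODE} is in the spirit of the finite dimensional reductions on dumbbell domains (see Morita \cite{Mo}) and of the limits of gradient flows of Sandier and Serfaty \cite{SS}. Since \eqref{PME} degenerates on the nodal set, we avoid linearizing the flow. We use instead its gradient structure in $W^{-1,2}$, due to Brezis \cite{Br}, and an exact balance of angular momentum.

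\subsection{Plan of the paper}
Section \ref{sec:2} collects the tools on the evolution problem. Dipoles are studied in Section \ref{sec:3}, and their interaction through small windows in Section \ref{sec:4}. In Section \ref{sec:5} we derive \eqref{ODE}. The two theorems are proved in Section \ref{sec:6}. An appendix contains a weighted inequality.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
Functions are extended by zero outside their domain, and $\|\cdot\|_p$ is the $L^p$ norm. A {\it datum} is a function $u_0$ with $\Phi(u_0)\in W^{1,2}_0(\Omega)$. We write $G_\Omega$ for the inverse of the Dirichlet Laplacian $-\Delta$ on $\Omega$.

We set $x=(x',z)$ with $z=x_N$, and $\e(\vartheta)=(\cos\vartheta,\sin\vartheta)$. If $\theta$ is the polar angle in the $(x_1,x_2)$-plane, then $R_\vartheta\varphi$ is obtained from $\varphi$ by replacing $\theta$ with $\theta-\vartheta$, and $\partial_\theta=x_1\partial_2-x_2\partial_1$. We call $\varphi$ {\it odd} if $R_\pi\varphi=-\varphi$. A bounded open set is {\it axial} if it is invariant under the orthogonal maps of the variable $x'$.

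\subsection{The rescaled problem}
The function $v(t)=e^{\alpha t}u(\cdot,e^t-1)$ solves
\begin{equation}\label{resc}
\partial_tv=\Delta\Phi(v)+\alpha\,v,\qquad v(0)=u_0.
\end{equation}
From now on, solutions are weak solutions of \eqref{resc}, as in \cite{BV}. Let $\omega(u_0)$ be the set of limit points of $v(t)$ in $L^{m+1}(\Omega)$. It is also the set of limit points of $t^\alpha u(\cdot,t)$. We use three known facts, valid on every bounded open set.

\begin{itemize}
\item[(F1)] Each datum has a unique solution $v\in C([0,+\infty);L^{m+1}(\Omega))$. With $g(s)=|s|^{(m-1)/2}s$,
\[
\F(\Phi(v(T)))+\frac{4m}{(m+1)^2}\int_0^T\|\partial_tg(v)\|_2^2\,dt\le\F(\Phi(u_0)),\qquad T>0.
\]
In particular, $\Phi(v(t))$ is bounded in $W^{1,2}_0(\Omega)$. See \cite[Theorem 2.2 and Proposition 5.3]{BV}.
\item[(F2)] The orbit is relatively compact in $L^{m+1}(\Omega)$, and $\omega(u_0)$ is a nonempty connected set of profiles. See \cite{LP} and \cite[Theorem 5.2 and Section 6]{BV}.
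\item[(F3)] If $E\subset\Omega$ and $0\le\varphi\in W^{1,2}_0(E)$ is a subsolution of \eqref{LE} in $E$, then $\varphi\le w_\Omega\in L^\infty(\Omega)$, see \cite{BPZ}. Moreover $|u(\cdot,t)|\le t^{-\alpha}f(w_\Omega)$, see \cite[Chapter 20]{VaBook}. Thus $|\Phi(v(t))|\le C_m\,w_\Omega$ for $t\ge1$.
\end{itemize}
By uniqueness, odd data on axial sets have odd solutions. We will mostly work with the dual energy
\[
\G_\Omega(v)=\frac1{m+1}\int_\Omega|v|^{m+1}dx-\frac\alpha2\int_\Omega v\,G_\Omega v\,dx.
\]

\begin{lm}\label{lm:dual}
We have $\F(\alpha\,G_\Omega v)\le\alpha\,\G_\Omega(v)\le\F(\Phi(v))$, and each inequality is an equality exactly when $v$ is a profile. If $v$ is a solution and $Y=G_\Omega v$, then $Y$ and $\G_\Omega(v)$ are Lipschitz in time, and
\begin{equation}\label{flow}
\partial_tY=\alpha Y-\Phi(v),\qquad\frac d{dt}\G_\Omega(v)=-\|\nabla\partial_tY\|_2^2,\qquad\mbox{for a.\,e. }t.
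\end{equation}
Consequently, $\F\circ\Phi=\alpha\,\G_\Omega$ is constant on $\omega(u_0)$.
\end{lm}
\begin{proof}
Consider $\frac12\|\nabla\varphi\|_2^2+\frac\alpha{m+1}\|v\|_{m+1}^{m+1}-\alpha\int v\varphi\,dx$. Its minimum in $v$ is $\F(\varphi)$, attained only at $v=f(\varphi)$. Its minimum in $\varphi$ is $\alpha\G_\Omega(v)$, attained only at $\varphi=\alpha G_\Omega v$. This proves the first claim.

The first identity in \eqref{flow} is \eqref{resc}, so by (F1) the map $Y$ is Lipschitz with values in $W^{1,2}_0(\Omega)$. By convexity, for all $s,t$,
\[
\frac{\|v(s)\|_{m+1}^{m+1}-\|v(t)\|_{m+1}^{m+1}}{m+1}\ge\int_\Omega\langle\nabla\Phi(v(t)),\nabla Y(s)-\nabla Y(t)\rangle\,dx.
\]
Hence $\|v\|_{m+1}^{m+1}/(m+1)$ is Lipschitz, with derivative $\int\langle\nabla\Phi(v),\nabla\partial_tY\rangle\,dx$. The second identity follows. Finally, $\G_\Omega$ is continuous on $L^{m+1}(\Omega)$ and monotone along the orbit.
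\end{proof}

\subsection{Varying domains}
We write $\Omega_k\to\Omega$ if the following three conditions hold:
\begin{itemize}
\item the sets lie in a common ball;
\item each compact subset of $\Omega$ is contained in $\Omega_k$ for $k$ large;
\item all weak limit points of sequences $\varphi_k\in W^{1,2}_0(\Omega_k)$ belong to $W^{1,2}_0(\Omega)$.
\end{itemize}
This implies convergence in the sense of Mosco. Hence $\Lambda_1(\Omega_k)\to\Lambda_1(\Omega)$, and $G_{\Omega_k}\ell_k\to G_\Omega\ell$ in $W^{1,2}(\R^N)$ whenever $\ell_k\to\ell$ in the dual space. Since points have zero capacity, $\Omega_k\to\Omega$ if these sets coincide outside balls shrinking to a point of $\R^N\setminus\Omega$.

\begin{lm}\label{lm:cont}
Let $\Omega_k\to\Omega$, and let $u_{0,k}$ be data on $\Omega_k$ with $\Phi(u_{0,k})\to\Phi(u_0)$ in $W^{1,2}(\R^N)$. Then the solutions satisfy $v_k\to v$ in $C([0,T];L^{m+1}(\R^N))$, for every $T$.
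\end{lm}
\begin{proof}
By (F1), the functions $v_k(t)$ lie in a compact subset of $L^{m+1}$. They are equicontinuous in time, because $|a-b|^{m+1}\le C|g(a)-g(b)|^2$. Each limit $\widetilde v$ given by the Ascoli-Arzel\`a Theorem has $\Phi(\widetilde v(t))$ bounded in $W^{1,2}_0(\Omega)$ and solves \eqref{resc} in $\Omega$. By uniqueness, $\widetilde v=v$.
\end{proof}

\section{The odd ground states}\label{sec:3}

In Sections \ref{sec:3}--\ref{sec:5} we assume $N\ge3$.

\subsection{Dipoles}
Let $\Omega$ be axial. For a unit vector $e$ of the $(x_1,x_2)$-plane, we set $\Omega_e=\Omega\cap\{\langle x,e\rangle>0\}$. This set is connected if $\Omega$ is, as one sees in polar coordinates: removing $\{x_1=x_2=0\}$ does not disconnect $\Omega$.

Let $\phi_\Omega$ be the odd reflection in $x_1$ of $w_{\Omega_{e_1}}$. It solves \eqref{LE} and is even in $x_2$, hence odd. We call {\it dipoles} its rotations, and we set $V_\Omega=f(\phi_\Omega)$. By (F3), $|\phi_\Omega|$ increases with $\Omega$. The function $\phi_\Omega$ is the unique minimizer of $\F$ among functions which are odd in $x_1$ and nonnegative for $x_1>0$. Therefore $\phi_{\Omega_k}\to\phi_\Omega$ in $W^{1,2}(\R^N)$ if $\Omega_k\to\Omega$.

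The next proof is a standard polarization argument, compare \cite{BWW}.

\begin{prop}\label{prop:min}
If $\Omega$ is axial and connected, the minimizers of $\F$ among odd functions are exactly the dipoles.
\end{prop}
\begin{proof}
A minimizer $\phi$ exists, is nontrivial and solves \eqref{LE}. Let $\phi^e$ be its reflection across $e^\perp$. Let $\widehat\phi$ equal $\max\{\phi,\phi^e\}$ on $\Omega_e$ and $\min\{\phi,\phi^e\}$ on $\Omega_{-e}$. This function is odd and has the same energy as $\phi$, so it solves \eqref{LE}. Since $f$ is increasing, $|\phi-\phi^e|=\widehat\phi-\widehat\phi^{\,e}$ is superharmonic in $\Omega_e$. It is thus positive or identically zero there, and $\phi-\phi^e$ has constant sign in $\Omega_e$.

The continuous function $e\mapsto\int_{\Omega_e}(\phi-\phi^e)\,dx$ changes sign when $e$ is reversed. After a rotation, it vanishes at $e_2$. Then $\phi$ is even in $x_2$, hence odd in $x_1$. Thus $2\phi=\phi-\phi^{e_1}$ has constant sign in $\Omega_{e_1}$, and $\phi=\pm\phi_\Omega$.
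\end{proof}

If $\Omega$ has finitely many components and $\vartheta$ is a vector, $R_\vartheta$ rotates each component by the corresponding angle. By Lemma \ref{lm:dual}, the odd minimizers of $\G_\Omega$ form the torus
\[
\M_\Omega=\{R_\vartheta V_\Omega\}_\vartheta.
\]
Odd minimizing sequences approach $\M_\Omega$ in $L^{m+1}$, because the quadratic part of $\G_\Omega$ is weakly continuous and $L^{m+1}$ is uniformly convex.

\subsection{Nondegeneracy}
The derivative $f'$ is infinite on the nodal set. We handle this through the elementary bound
\begin{equation}\label{secant}
|f(a)-f(b)|\le C\,|a|^{q-2}\,|a-b|,\qquad a\neq0,\ b\in\R,
\end{equation}
and the following lemma, proved in Appendix \ref{app}. We fix an exponent $2-q<\sigma<1$.

\begin{lm}\label{lm:weight}
Let $\Omega$ be a smooth axial set, satisfying the interior ball condition with radius $r_0$. Then
\[
\int_\Omega|\phi_\Omega|^{-\sigma}\psi^2\,dx\le C\,\|\psi\|^2_{W^{1,2}(\R^N)},\qquad\psi\in W^{1,2}(\R^N),
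\]
where $C$ depends only on $N,m,\sigma,r_0$ and an upper bound for the diameter of $\Omega$.
\end{lm}

In the rest of this section, $\Omega^0$ is a finite disjoint union of smooth connected axial sets, whose closures may touch. We set $X=W^{1,2}(\Omega^0)$. We consider axial sets
\[
\Omega_k\to\Omega,\qquad\mbox{with}\quad\Omega_k\subset\overline{\Omega^0}\quad\mbox{and}\quad\Omega^0\subset\Omega\subset\overline{\Omega^0}.
\]
The relevant condition on a sequence $\widetilde\phi_k$ is
\begin{equation}\label{W}
\int_{\Omega_k}|\widetilde\phi_k|^{-\sigma}\psi^2\,dx\le C\,\|\psi\|_X^2,\qquad\mbox{for all }\psi\in X\mbox{ and all }k.
\end{equation}
By using an extension operator on each component of $\Omega^0$, we see that Lemma \ref{lm:weight} yields \eqref{W} for $\phi_{\Omega^0}$. By monotonicity, it holds for $\phi_\Omega$ too. Since $\sigma>2-q$, condition \eqref{W} implies, for every $\nu>0$,
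\begin{equation}\label{small}
\int_{\Omega_k}|\widetilde\phi_k|^{q-2}\psi^2\,dx\le\nu\,\|\psi\|_X^2+C_\nu\,\|\psi\|_2^2.
\end{equation}

\begin{lm}\label{lm:lin}
Let $\phi_k,\widetilde\phi_k\in X$ vanish outside $\Omega_k$ and converge to $\phi_\Omega$ in $L^2$. Assume \eqref{W}. If $\psi_k=(\phi_k-\widetilde\phi_k)/\rho_k$ converges weakly to $\psi$ in $X$, for some numbers $\rho_k\ne0$, then
\[
\frac{f(\phi_k)-f(\widetilde\phi_k)}{\rho_k}\to f'(\phi_\Omega)\,\psi,\qquad\mbox{strongly in }X^*.
\]
\end{lm}
\begin{proof}
The quotient equals $a_k\psi_k$, where $0\le a_k\le C|\widetilde\phi_k|^{q-2}1_{\Omega_k}$ and $a_k\to f'(\phi_\Omega)$ in measure. By \eqref{W},
\[
\|(a_k-L)_+\psi_k\|_{X^*}\le C\,L^{1-\frac{\sigma}{2-q}},\qquad L>0,
\]
and the same bound holds for the limit. For fixed $L$, the functions $\min\{a_k,L\}\psi_k$ converge in $L^2$ to $\min\{f'(\phi_\Omega),L\}\psi$. We conclude by letting $L\to\infty$.
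\end{proof}

\begin{prop}\label{prop:ker}
On each component of $\Omega$, the odd solutions $\psi\in W^{1,2}_0$ of
\begin{equation}\label{linear}
-\Delta\psi=\alpha\,f'(\phi_\Omega)\,\psi
\end{equation}
are exactly the multiples of $\partial_\theta\phi_\Omega$.
\end{prop}
\begin{proof}
We may suppose that $\Omega$ is connected. Write $\phi=\phi_\Omega$. The quotients $\psi_s=(R_{-s}\phi-\phi)/s$ converge to $\partial_\theta\phi$ in $L^2$. By \eqref{LE} and \eqref{secant}, they satisfy $\|\nabla\psi_s\|_2^2\le C\int|\phi|^{q-2}\psi_s^2\,dx$. By \eqref{small} they are bounded in $W^{1,2}_0(\Omega)$. Lemma \ref{lm:lin} then shows that $\partial_\theta\phi\in W^{1,2}_0(\Omega)$ solves \eqref{linear}. The same lemma and Proposition \ref{prop:min} show that the second variation
\[
Q(\psi)=\int_\Omega\big(|\nabla\psi|^2-\alpha f'(\phi)\psi^2\big)\,dx
\]
is nonnegative on odd functions.

An odd solution splits as $\psi_1+\psi_2$, where $\psi_i$ is a solution which is odd in $x_i$ and even in $x_{3-i}$. Picone's inequality on $\Omega_{e_1}$ gives $\|\nabla\psi_1\|_2^2\ge\alpha\int|\phi|^{q-2}\psi_1^2\,dx$. Since $Q(\psi_1)=0$ and $q-1<1$, we get $\psi_1=0$.

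The function $\mathrm{sign}(x_2)|\psi_2|$ is odd and makes $Q$ vanish, so it solves \eqref{linear}. Hence $|\psi_2|\pm\psi_2$ are nonnegative and superharmonic in $\Omega_{e_2}$. Their product is zero, so one of them vanishes there. Every odd solution thus has constant sign in $\Omega_{e_2}$, and it is zero if its integral over $\Omega_{e_2}$ is zero. The space of odd solutions is therefore one-dimensional.
\end{proof}

\begin{prop}[Stability]\label{prop:stab}
Let $\phi_k,\widetilde\phi_k\in X$ be odd, vanish outside $\Omega_k$ and converge to $\phi_\Omega$ in $L^2$. Suppose that $\widetilde\phi_k$ is bounded in $X$ and satisfies \eqref{W}, and that
\begin{equation}\label{orth}
\int_E(\phi_k-\widetilde\phi_k)\,\partial_\theta\widetilde\phi_k\,dx=0,\qquad\mbox{for each component $E$ of }\Omega.
\end{equation}
Then there is $C$ such that, for $k$ large,
\[
\|\phi_k-\widetilde\phi_k\|_X\le C\,\big\|\phi_k-\widetilde\phi_k-\alpha\,G_{\Omega_k}\big(f(\phi_k)-f(\widetilde\phi_k)\big)\big\|_X.
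\]
\end{prop}
\begin{proof}
Suppose not, and set $\rho_k=\|\phi_k-\widetilde\phi_k\|_X$. Along a subsequence, the norm on the right is $o(\rho_k)$ and $\psi_k=(\phi_k-\widetilde\phi_k)/\rho_k$ converges weakly to some $\psi$. By Lemma \ref{lm:lin}, $\psi_k\to\alpha G_\Omega(f'(\phi_\Omega)\psi)$ strongly in $X$. Thus $\psi$ is an odd solution of \eqref{linear} with $\|\psi\|_X=1$. By \eqref{orth}, it is orthogonal to $\partial_\theta\phi_\Omega$ on each component. This contradicts Proposition \ref{prop:ker}.
\end{proof}

Observe that \eqref{orth} holds whenever $\widetilde\phi_k$ is closest to $\phi_k$ in $L^2$, among its componentwise rotations.

\begin{coro}\label{coro:loj}
There is $C$ such that, if $\Phi(v)\in X$ is odd and close enough to $\Phi(\M_{\Omega^0})$ in $L^2$, then
\[
\G_{\Omega^0}(v)-\G_{\Omega^0}(V_{\Omega^0})\le C\,\|\Phi(v)-\alpha\,G_{\Omega^0}v\|_X^2.
\]
\end{coro}
\begin{proof}
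After rotating the components, we may assume that $\phi=\phi_{\Omega^0}$ is a point of $\Phi(\M_{\Omega^0})$ closest to $\Phi(v)$. Proposition \ref{prop:stab}, applied to arbitrary sequences with $\Omega_k=\Omega=\Omega^0$ and $\widetilde\phi_k=\phi$, gives $\|\Phi(v)-\phi\|_X\le C\|\Phi(v)-\alpha G_{\Omega^0}v\|_X$. Since $\phi=\alpha G_{\Omega^0}V_{\Omega^0}$, convexity, \eqref{secant} and \eqref{small} give
\[
\G_{\Omega^0}(v)-\G_{\Omega^0}(V_{\Omega^0})\le\int(\Phi(v)-\phi)(v-V_{\Omega^0})\,dx\le C\,\|\Phi(v)-\phi\|_X^2.\qedhere
\]
\end{proof}

\section{Chambers joined by small windows}\label{sec:4}

Fix heights $h_1<\dots<h_{J+1}$ and smooth connected axial sets
\[
A_0\subset\{z<h_1\},\qquad A_j\subset\{h_j<z<h_{j+1}\}\quad(j=1,\dots,J).
\]
We assume that $A_{j-1}\cup A_j$ coincides with $\{z\ne h_j\}$ near the point $o_j=(0,h_j)$, for $j=1,\dots,J$. For small $\delta>0$ we set
\[
\Omega^0=\bigcup_{j=0}^JA_j,\qquad W_j=\{z=h_j,\ |x'|<\lambda_j\delta\},\qquad\Omega^\delta=\Omega^0\cup\bigcup_{j=1}^JW_j,\qquad\eps=\delta^{N+2}.
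\]
The constants $\lambda_j>0$ are chosen in Lemma \ref{lm:window}. We have $\Omega^\delta\to\Omega^0$ as $\delta\to0$. We abbreviate $G_\delta=G_{\Omega^\delta}$, $\G_\delta=\G_{\Omega^\delta}$, $V=V_{\Omega^0}$ and $\M=\M_{\Omega^0}$. Constants are independent of $\delta$.

\subsection{The interaction between dipoles}
Let $d(x)$ be the distance of $x$ from $\{o_1,\dots,o_J\}$, and let $\kappa=1/(4m)$. We call $v$ {\it tame} if it is odd and $|v|\le C_0(d+\delta)^\kappa$.

\begin{lm}\label{lm:tame}
For a suitable $C_0$, all odd solutions in $\Omega^\delta$ are tame for $t\ge1$. So are all odd profiles.
\end{lm}
\begin{proof}
By (F3), it suffices to show that $w_{\Omega^\delta}\le C(|x-o_j|+\delta)^{1/4}$ for every $j$. We have $-\Delta w_{\Omega^\delta}\le2C_1$, with $C_1$ independent of $\delta$. The set $\Omega^\delta$ does not meet $\{z=h_j,\ x_1\ge\lambda_j\delta\}$. Hence
\[
b(x)=C_2\,\mathrm{Re}\big(\lambda_j\delta-x_1+i(z-h_j)\big)^{1/4}-C_1(z-h_j)^2
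\]
belongs to $W^{1,2}(\Omega^\delta)$ and solves $-\Delta b=2C_1$. It is nonnegative for $C_2$ large, because $\mathrm{Re}\,\zeta^{1/4}\ge|\zeta|^{1/4}/\sqrt2$. Thus $w_{\Omega^\delta}\le b$.
\end{proof}

Let $\Hd$ be the space of odd functions in $W^{1,2}_0(\Omega^\delta)$ which are harmonic in $\Omega^0$, with norm $\|\nabla\eta\|_2$. Weak limits of bounded families $\eta_\delta\in\Hd$ belong to $W^{1,2}_0(\Omega^0)$ and are harmonic in $\Omega^0$, so they vanish. Therefore
\begin{equation}\label{L2small}
\|\eta\|_2\le o(1)\,\|\nabla\eta\|_2,\qquad\mbox{uniformly for }\eta\in\Hd,\mbox{ as }\delta\to0.
\end{equation}
For odd $v\in L^2$, we define two elements of the Hilbert space $\Hd^*$ by
\[
\ell_j[v](\eta)=\int_{A_j}v\,\eta\,dx,\qquad\dot\ell_j[v](\eta)=\int_{A_j}v\,\partial_\theta\eta\,dx.
\]
With $K_\delta=G_\delta-G_0$, the function $K_\delta v\in\Hd$ is the Riesz representative of $\sum_j\ell_j[v]$. Global rotations are isometries of $\Hd$, and we have
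\begin{equation}\label{anti}
\frac d{ds}\ell_j[R_sv]=\dot\ell_j[R_sv],\qquad\langle\dot\ell_j[v],\ell_i[\widetilde v]\rangle=-\langle\ell_j[v],\dot\ell_i[\widetilde v]\rangle.
\end{equation}
The second identity follows from the first, since $\langle\ell_j[R_sv],\ell_i[R_s\widetilde v]\rangle$ does not depend on $s$.

\begin{lm}\label{lm:window}
For tame $v$ we have $\|\ell_j[v]\|+\|\dot\ell_j[v]\|\le C\sqrt\eps$. Moreover, the constants $\lambda_j$ can be chosen so that the following holds. Let $\delta\to0$, and let $v_\delta\to R_\vartheta V$ and $\widetilde v_\delta\to R_{\widetilde\vartheta}V$ in $L^1$ be tame. If $|i-j|=1$, then
\[
\frac\alpha\eps\langle\dot\ell_j[v_\delta],\ell_i[\widetilde v_\delta]\rangle\to\sin(\widetilde\vartheta_i-\vartheta_j),\qquad\frac\alpha\eps\langle\dot\ell_j[v_\delta],\dot\ell_i[\widetilde v_\delta]\rangle\to\cos(\widetilde\vartheta_i-\vartheta_j).
\]
If $|i-j|\ge2$, both quantities tend to $0$.
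\end{lm}
\begin{proof}
{\bf Step 1: the elements of $\Hd$.} Let $\eta\in\Hd$ have unit norm, and set
\[
p_j(\eta)=\int_{W_j}(\xi_1,\xi_2)\,\eta(\xi)\,d\xi\in\R^2.
\]
The Sobolev trace inequality gives $\int_{W_j}|\eta|\,d\xi\le C\delta^{N/2}$, so that $|p_j(\eta)|\le C\sqrt\eps$. Let $A$ be one of the two chambers adjacent to $W_j$, and move the origin to $o_j$. Consider the Poisson integral
\[
I(x)=c_N\int_{W_j}\frac{|z|}{|x-\xi|^N}\,\eta(\xi)\,d\xi.
\]
By oddness, the integrals over $W_j$ of $\eta$ and of $\xi_i\eta$, $i\ge3$, vanish. Taylor's formula gives, for $|x|\ge2\lambda_j\delta$,
\[
I=p_j(\eta)\cdot\Pi+O\big(\sqrt\eps\,\delta\,|x|^{-N-1}\big),\qquad\Pi(x)=Nc_N\frac{|z|\,(x_1,x_2)}{|x|^{N+2}}.
\]
The same expansion holds after applying $\partial_\theta$ to $I$ and $\Pi$.

The harmonic function in $A$ with boundary values $\eta1_{W_j}$ is $I$ minus the harmonic function with boundary values $I1_{\{z\neq0\}}$. These last values vanish on a fixed neighborhood of the origin in $\partial A$. Let $P$ be $\Pi$ minus the harmonic function with boundary values $\Pi1_{\{z\ne0\}}$. By the maximum principle, the contribution of $W_j$ to $\eta|_A$ is
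\begin{equation}\label{far}
p_j(\eta)\cdot P+O\big(\sqrt\eps\,\delta\,|x|^{-N-1}\big),\qquad\mbox{for }|x|\ge2\lambda_j\delta.
\end{equation}
Again we may apply $\partial_\theta$, which commutes with harmonic extension.

The field $P$ is $\e(\theta)$ times a rotation invariant function, and $|P|\le C|x|^{-N}$. Its first component $P_1$ is positive on $A\cap\{x_1>0\}$, by the minimum principle. Thus, with $b=\int_AVP_1\,dx>0$,
\[
\int_AR_sV\,P\,dx=b\,\e(s),\qquad\int_AR_sV\,\partial_\theta P\,dx=b\,\e'(s).
\]
We write $b=b_j^-$ if $A=A_{j-1}$ and $b=b_j^+$ if $A=A_j$. These numbers do not depend on the $\lambda_i$.

\smallskip\noindent
{\bf Step 2: the functionals.} Let $L=2\max_j\lambda_j$. By the Sobolev inequality and $|\partial_\theta\eta|\le d\,|\nabla\eta|$,
\[
\int_{\{d<L\delta\}}\big(|\eta|+|\partial_\theta\eta|\big)\,dx\le C\,\delta^{\frac N2+1}=C\sqrt\eps.
\]
For tame $v$, this region contributes $O(\sqrt\eps\,\delta^\kappa)$ to $\ell_j[v](\eta)$ and $\dot\ell_j[v](\eta)$. So does the remainder in \eqref{far}. Outside this region, $|v\,P|\le Cd^{\kappa-N}$, which is integrable. This proves the first claim. By dominated convergence, we also get in $\Hd^*$
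\begin{equation}\label{expansion}
\begin{split}
\ell_j[v_\delta]&=\e(\vartheta_j)\cdot(b_j^+p_j+b_{j+1}^-p_{j+1})+o(\sqrt\eps),\\
\dot\ell_j[v_\delta]&=\e'(\vartheta_j)\cdot(b_j^+p_j+b_{j+1}^-p_{j+1})+o(\sqrt\eps),
\end{split}
\end{equation}
where $p_0=p_{J+1}=0$.

\smallskip\noindent
{\bf Step 3: the scalar products.} Let $S=\R^N\setminus\{z=0,\ |x'|\ge1\}$. By rotation invariance and the trace inequality, there is $0<c_*<\infty$ such that
\[
\sup_{\eta\in C_0^\infty(S)}\Big(2\int_{\{z=0,\,|\xi|<1\}}\beta\cdot(\xi_1,\xi_2)\,\eta\,d\xi-\|\nabla\eta\|_2^2\Big)=c_*|\beta|^2,\qquad\beta\in\R^2.
\]
For $\ell=\sum_j\beta_j\cdot p_j$, we claim that
\begin{equation}\label{gram}
\eps^{-1}\|\ell\|^2\to c_*\sum_j\lambda_j^{N+2}|\beta_j|^2.
\end{equation}
Indeed, $\|\ell\|^2$ is the maximum of $2\ell(\eta)-\|\nabla\eta\|_2^2$ over $W^{1,2}_0(\Omega^\delta)$. It is attained at some $\eta\in\Hd$ with $\|\nabla\eta\|_2=\|\ell\|\le C\sqrt\eps$. For the lower bound, we test with $\sum_j(\lambda_j\delta)^2\eta_j((x-o_j)/(\lambda_j\delta))$, where $\eta_j\in C^\infty_0(S)$. For the upper bound, we take fixed cut-off functions $0\le\chi_j\le1$ with small disjoint supports, equal to $1$ near $o_j$. By \eqref{L2small}, the maximizer satisfies
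\[
\|\ell\|^2\le\sum_j\Big(2\beta_j\cdot p_j(\chi_j\eta)-\|\nabla(\chi_j\eta)\|_2^2\Big)+o(\eps).
\]
By scaling, the $j$-th term is at most $c_*(\lambda_j\delta)^{N+2}|\beta_j|^2$. This proves \eqref{gram}.

We choose $\lambda_j$ so that $\alpha\,c_*\lambda_j^{N+2}b_j^-b_j^+=1$. The conclusion follows from \eqref{expansion} and the bilinear form of \eqref{gram}.
\end{proof}

\subsection{Balance of angular momentum}
We define the {\it torque} on the chamber $A_j$ by
\[
\T_j(v)=\alpha\int_{A_j}v\,\partial_\theta K_\delta v\,dx=\alpha\sum_{i\ne j}\langle\dot\ell_j[v],\ell_i[v]\rangle.
\]
The term $i=j$ is absent by \eqref{anti}. Since $A_j$ is rotation invariant, we have
\[
\int_{A_j}v\,\partial_\theta\Phi(v)\,dx=\frac1q\int_{A_j}\partial_\theta|\Phi(v)|^q\,dx=0,\qquad\int_{A_j}v\,\partial_\theta G_0v\,dx=0.
\]
The second identity holds because $s\mapsto\int_{A_j}R_sv\,G_0v\,dx$ is even. By \eqref{flow}, every odd solution in $\Omega^\delta$ thus satisfies
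\begin{equation}\label{balance}
\int_{A_j}v\,\partial_\theta\partial_tY\,dx=\T_j(v),\qquad\mbox{for a.\,e. }t.
\end{equation}
In particular, all torques vanish at odd profiles. For $a>0$, we set
\[
\M(a)=\big\{R_\vartheta V\,:\,|\vartheta_j-\vartheta_{j-1}|\le a\ \mbox{ for }j=1,\dots,J\big\}.
\]

\begin{prop}\label{prop:unique}
Let $\delta\to0$ along a sequence, and let $U_\delta$ be odd profiles in $\Omega^\delta$, converging in $L^1$ to a point of $\M(\pi/3)$. Then $U_\delta\in\M_{\Omega^\delta}$ for $\delta$ small.
\end{prop}
\begin{proof}
Let $R_\vartheta V$ be the limit. By Lemma \ref{lm:window}, the right-hand sides of \eqref{ODE} vanish at $\vartheta$. Hence all the $\vartheta_j$ are equal.

Write $\phi^\delta=\phi_{\Omega^\delta}$ and $V^\delta=f(\phi^\delta)$. Choose $s=(s_0,\dots,s_J)$ which minimizes $\|\Phi(U_\delta)-R_s\phi^\delta\|_2$, where $R_s$ rotates $A_j$ by $s_j$. By rotating $U_\delta$, we may assume that $s_0=0$. Then $U_\delta\to V$, and we may take $s\to0$. We set
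\[
\widetilde\phi=R_s\phi^\delta,\qquad\widetilde U=R_sV^\delta,\qquad\rho=\|\Phi(U_\delta)-\widetilde\phi\|_X.
\]
Since $|\phi^\delta|\ge|\phi_{\Omega^0}|$, condition \eqref{W} holds. On $A_j$ we have $\widetilde\phi=\alpha G_\delta R_{s_j}V^\delta$, where $R_{s_j}$ is a global rotation. Thus, on $A_j$,
\[
\Phi(U_\delta)-\widetilde\phi-\alpha G_\delta(U_\delta-\widetilde U)=\alpha K_\delta\big(\widetilde U-R_{s_j}V^\delta\big).
\]
By \eqref{anti} and Lemma \ref{lm:window}, the right-hand side has norm $O(|s|\sqrt\eps)$. Proposition \ref{prop:stab}, with limit set $\Omega^0$, gives
\begin{equation}\label{rho}
\rho\le C\,|s|\sqrt\eps.
\end{equation}
For $\eta\in\Hd$ of unit norm, \eqref{secant}, \eqref{small} and \eqref{L2small} give
\[
\int|U_\delta-\widetilde U|\,|\eta|\,dx\le C\rho\,\Big(\int|\widetilde\phi|^{q-2}\eta^2\,dx\Big)^{\frac12}\le o(1)\,\rho.
\]
Hence $\|\ell_i[U_\delta-\widetilde U]\|\le o(1)\,|s|\sqrt\eps$. By \eqref{anti},
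\[
\T_j(U_\delta)-\T_j(\widetilde U)=\alpha\sum_{i\ne j}\Big(\langle\dot\ell_j[U_\delta],\ell_i[U_\delta-\widetilde U]\rangle-\langle\ell_j[U_\delta-\widetilde U],\dot\ell_i[\widetilde U]\rangle\Big)=o(1)\,\eps\,|s|.
\]
On the other hand, $\T_j(V^\delta)=0$. By \eqref{anti} and Lemma \ref{lm:window},
\[
\T_j(\widetilde U)=\alpha\sum_{i\ne j}\int_0^{s_i-s_j}\langle\dot\ell_j[V^\delta],\dot\ell_i[R_aV^\delta]\rangle\,da=\eps\sum_{|i-j|=1}(s_i-s_j)+o(1)\,\eps\,|s|.
\]
As $\T_j(U_\delta)=0$, we obtain $\sum_{|i-j|=1}(s_i-s_j)=o(1)|s|$ for every $j$. The linear map on the left is injective on $\{s_0=0\}$. Therefore $s=0$ for $\delta$ small, and then $\rho=0$ by \eqref{rho}.
\end{proof}

\section{Slow motion for the rescaled problem}\label{sec:5}

We keep the setting of Section \ref{sec:4}. For an odd solution $v^\delta$ in $\Omega^\delta$, we write
\[
Y^\delta=G_\delta v^\delta,\qquad E_\delta(t)=\G_\delta(v^\delta(t))-\G_0(V).
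\]
In the first lemma we allow $\delta=\eps=0$.

\begin{lm}[Fast relaxation]\label{lm:fast}
There are $E_*,c,C>0$ with the following property. Let $\delta\ge0$ be small, $T\ge1$ and $E_\delta(T)\le E_*$. Then, for $t\ge T$,
\begin{gather*}
-C\eps\le E_\delta(t)\le|E_\delta(T)|\,e^{-c(t-T)}+C\eps,\\
\|\nabla Y^\delta(t)-\nabla Y^\delta(T)\|_2\le C\,|E_\delta(T)|^{1/2}+C\sqrt\eps\,(t-T+1).
\end{gather*}
\end{lm}
\begin{proof}
For $t\ge1$, Lemmas \ref{lm:tame} and \ref{lm:window} give
\begin{equation}\label{gap}
0\le\G_0(v^\delta)-\G_\delta(v^\delta)=\frac\alpha2\|\nabla K_\delta v^\delta\|_2^2\le C\eps.
\end{equation}
This proves the lower bound. For $t\ge T$, it also shows that $\G_0(v^\delta)\le\G_0(V)+E_*+C\eps$. If $E_*$ and $\delta$ are small, $v^\delta(t)$ is thus close to $\M$ in $L^{m+1}$. It is uniformly bounded by (F3), so Corollary \ref{coro:loj} applies. Since $\Phi(v^\delta)-\alpha G_0v^\delta=\alpha K_\delta v^\delta-\partial_tY^\delta$, we get
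\[
E_\delta\le C\,\|\nabla\partial_tY^\delta\|_2^2+C\eps=-C\,E_\delta'+C\eps.
\]
The upper bound follows. Finally, by \eqref{flow}, the length of $Y^\delta$ on $[T+n,T+n+1]$ is at most $(E_\delta(T+n)-E_\delta(T+n+1))^{1/2}$. Summing over $n$ gives the last estimate.
\end{proof}

The coefficients in \eqref{ODE} are
\[
M_j=\frac1{\alpha^2}\int_{A_j}|\nabla\partial_\theta\phi_{A_j}|^2\,dx.
\]
They are finite and positive, by Proposition \ref{prop:ker}.

\begin{lm}[Slow limit]\label{lm:slow}
Let $\delta\to0$, and let $t_\delta\ge1$ satisfy $E_\delta(t_\delta)\le C\eps$. Along a subsequence,
\[
v^\delta(t_\delta+\tau/\eps)\to R_{\vartheta(\tau)}V\quad\mbox{in }L^2,\qquad\mbox{locally uniformly for }\tau\ge0,
\]
where $\vartheta$ solves \eqref{ODE}.
\end{lm}
\begin{proof}
We regard $v^\delta$ and $Y^\delta$ as functions of $\tau$. By \eqref{flow} and \eqref{gap},
\[
\int_0^\infty\|\nabla\partial_\tau Y^\delta\|_2^2\,d\tau=\frac1\eps\int_{t_\delta}^\infty\|\nabla\partial_tY^\delta\|_2^2\,dt\le C.
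\]
Along a subsequence, $Y^\delta\to Y$ in $L^2$ locally uniformly in $\tau$, and $\nabla\partial_\tau Y^\delta\rightharpoonup\nabla\partial_\tau Y$ weakly in $L^2$.

By \eqref{gap}, the distance of $v^\delta$ from $\M$ and the norm of $K_\delta v^\delta$ tend to zero uniformly. The operator $G_0$ is continuous and injective on the compact set $\M$. Hence $v^\delta\to R_{\vartheta(\tau)}V$ locally uniformly, and $\alpha Y=R_{\vartheta(\tau)}\phi_{\Omega^0}$. The angles are in $W^{1,2}_{\rm loc}$, since $\int_{A_j}(x_1,x_2)\,Y\,dx$ is a fixed positive multiple of $\e(\vartheta_j)$.

In the variable $\tau$, identity \eqref{balance} reads
\[
\int_{A_j}v^\delta\,\partial_\theta\partial_\tau Y^\delta\,dx=\eps^{-1}\T_j(v^\delta).
\]
By Lemma \ref{lm:window}, the right-hand side is bounded and converges to the right-hand side of \eqref{ODE}. The left-hand side is the product of a strongly and a weakly convergent factor. It converges in the sense of distributions to
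\[
\int_{A_j}R_{\vartheta_j}V\,\partial_\theta\partial_\tau Y\,dx=-\frac{\dot\vartheta_j}\alpha\int_{A_j}V\,\partial_\theta^2\phi_{A_j}\,dx=M_j\,\dot\vartheta_j.
\]
In the last step we used $\alpha V=-\Delta\phi_{A_j}$ and integrated by parts.
\end{proof}

\begin{prop}[One full turn]\label{prop:turn}
Suppose that
\begin{equation}\label{masses}
\sum_{j=0}^Jj\,M_j>8\sum_{j=0}^JM_j.
\end{equation}
Let $u_0$ be an odd datum on $A_0$ with $\omega(u_0)\subset\M_{A_0}$. Then $u_0$ has an extension $u_0^*$, equal to an element of $\M_{A_j}$ on each $A_j$ with $j\ge1$, with the following property. Given $T,\mu>0$, for $\delta$ small the solution $v^\delta$ in $\Omega^\delta$ with datum $u_0^*$ satisfies:
\begin{enumerate}
\item there is $T'$ such that, for every angle $a$, we have $\|v^\delta(t)-R_aV_{A_0}\|_{L^1(A_0)}<\mu$ for some $t\in[T,T']$;
\item $\omega(u_0^*)\subset\M_{\Omega^\delta}$.
\end{enumerate}
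\end{prop}
\begin{proof}
{\bf Step 1: the limit system.} The differences $y_j=\vartheta_j-\vartheta_{j-1}$ solve
\[
\dot y_j=\frac{\sin y_{j+1}-\sin y_j}{M_j}+\frac{\sin y_{j-1}-\sin y_j}{M_{j-1}},\qquad y_0=y_{J+1}=0.
\]
The cube $[-\pi/3,\pi/3]^J$ is positively invariant. The function $\sum_j(1-\cos y_j)$ has derivative $-\sum_jM_j\dot\vartheta_j^2$, which in the cube vanishes only at $y=0$. Thus $y\to0$, uniformly over initial points in the cube. In particular, there is $\tau_1>0$ such that the flow at time $\tau_1$ maps $\M(\pi/3)$ into $\M(\pi/4)$.

If $\vartheta_j(0)=\vartheta_0(0)+j\pi/4$, the conservation of $\sum_jM_j\vartheta_j$ and \eqref{masses} give
\begin{equation}\label{turn}
\lim_{\tau\to\infty}\vartheta_0(\tau)-\vartheta_0(0)=\frac\pi4\,\frac{\sum_jj\,M_j}{\sum_jM_j}>2\pi.
\end{equation}

\noindent
{\bf Step 2: proof of (1).} For $\delta=0$ the chambers evolve independently. By Lemma \ref{lm:fast} with $\delta=0$, the solution on $A_0$ converges to a single point $R_{\vartheta_0^*}V_{A_0}$. We set $\vartheta_j^*=\vartheta_0^*+j\pi/4$, and $u_0^*=R_{\vartheta_j^*}V_{A_j}$ on $A_j$.

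By Lemma \ref{lm:cont} and a diagonal argument, there are times $T_\delta\to\infty$ with $v^\delta(T_\delta)\to R_{\vartheta^*}V$. Then $E_\delta(T_\delta)\to0$. Let $t_\delta=T_\delta+c^{-1}\log(1/\eps)$. Lemma \ref{lm:fast} gives
\[
E_\delta(t_\delta)\le C\eps\qquad\mbox{and}\qquad\|\nabla Y^\delta(t_\delta)-\nabla Y^\delta(T_\delta)\|_2\to0.
\]
By Lemma \ref{lm:slow}, $v^\delta(t_\delta+\tau/\eps)\to R_{\vartheta(\tau)}V$, where $\vartheta$ is the solution of \eqref{ODE} with $\vartheta(0)=\vartheta^*$. Now (1) follows from \eqref{turn}.

\smallskip\noindent
{\bf Step 3: proof of (2).} Let $\mathcal N$ be a closed $L^2$ neighborhood of $\M(\pi/4)$ such that $\mathcal N\cap\M\subset\M(\pi/3)$. We claim that, for $\delta$ small,
\[
t\ge t_\delta\ \mbox{ and }\ v^\delta(t)\in\mathcal N\qquad\Longrightarrow\qquad v^\delta(t+\tau_1/\eps)\in\mathcal N.
\]
Otherwise, we apply Lemma \ref{lm:slow} along a sequence of times at which this fails. We obtain a trajectory of \eqref{ODE} which starts in $\M(\pi/3)$ and is not in $\M(\pi/4)$ at time $\tau_1$. This contradicts Step 1.

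Since $v^\delta(t_\delta)\in\mathcal N$, it follows that $\omega(u_0^*)$ contains a profile $U_\delta\in\mathcal N$. By \eqref{gap}, its distance from $\M$ tends to $0$ with $\delta$. By Proposition \ref{prop:unique}, $U_\delta\in\M_{\Omega^\delta}$ for $\delta$ small. All elements of $\omega(u_0^*)$ are odd and have the same energy, so (2) follows from Proposition \ref{prop:min}.
\end{proof}

\section{Proof of the main results}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{teo:conv}]
For $\lambda>0$, the function $\lambda\,u(x,\lambda^{m-1}t)$ solves \eqref{PME} with datum $\lambda u_0$, and $\omega(\lambda u_0)=\omega(u_0)$. We may thus assume that the minimum in \eqref{threshold} is attained at $s=1$. Then $\F(\Phi(u_0))<0$.

Let $\Lambda$ be the common value of $\F\circ\Phi$ on $\omega(u_0)$. By (F1) and lower semicontinuity, $\Lambda\le\F(\Phi(u_0))\le\Lambda_2$. If $\Lambda<\Lambda_2$, then $\Lambda=\Lambda_1$. The connected set $\omega(u_0)$ is then contained in $\{f(w),-f(w)\}$, so it is a point. If $\Lambda=\Lambda_2$, then (F1) forces $\partial_tg(v)\equiv0$, so $u_0$ is a nontrivial profile. In both cases we have convergence in $L^{m+1}(\Omega)$, and by (F3) in every $L^p(\Omega)$ with $p<\infty$.

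Bounded weak solutions of the equation have an interior modulus of continuity depending only on their bound, see \cite{DB}. By (F3) and the above scaling, the family $t^\alpha u(\cdot,t)$ is locally equicontinuous. It is bounded by $f(w)$. Hence it converges uniformly if $w$ vanishes continuously on $\partial\Omega$.
\end{proof}

We turn to the construction, for $N\ge3$.

\begin{defi}
We call $(\Omega,u_0)$ a {\it good pair with top} $o=(0,h)$ if:
\begin{itemize}
\item $\Omega\subset\{z<h\}$ is smooth, axial and connected, and it coincides with $\{z<h\}$ near $o$;
\item $u_0$ is an odd datum on $\Omega$, and $\omega(u_0)\subset\M_\Omega$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:step}
Let $(\Omega,u_0)$ be a good pair with top $o$, and let $r,\mu>0$ and $T\ge1$. There are $T'>T$ and a good pair $(\Omega',u_0')$, with top in $B_r(o)$, such that
\[
\Omega'\setminus B_r(o)=\Omega\setminus B_r(o),\qquad\|\Phi(u_0')-\Phi(u_0)\|_{W^{1,2}(\R^N)}<\mu,
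\]
and such that its solution $v'$ has the following property. For every angle $a$, there is $t\in[T,T']$ with $\|v'(t)-R_aV_\Omega\|_1<\mu$.
\end{prop}
\begin{proof}
{\bf Step 1: the chain.} We may take $r$ as small as we like. Let $D\subset\{0<z<1\}$ be a smooth convex axial set, which coincides with this slab near the axis. We set $A_0=\Omega$. On top of it we stack $J-1$ translates $A_1,\dots,A_{J-1}$ of $(\lambda/J)D$, and then one translate $A_J$ of $\lambda D$. We fix $\lambda$ so small that the stack lies in $B_{r/2}(o)$ for every $J$.

A dilation of ratio $s$ multiplies the coefficient $M_j$ of a chamber by $s^{N-2+4/(2-q)}$, and this exponent is larger than $1$. Thus
\[
\sum_jM_j\le M_0+2M_J,\qquad\sum_jj\,M_j\ge J\,M_J,
\]
where $M_0$ and $M_J$ do not depend on $J$. We fix $J$ so large that \eqref{masses} holds. We then fix $\delta$ as in Proposition \ref{prop:turn}, with $\mu/2$ in place of $\mu$. By (F3) and \eqref{LE},
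\[
\|\Phi(u_0^*)-\Phi(u_0)\|^2_{W^{1,2}(\R^N)}\le Cr^N,\qquad\|v^\delta(t)\|_{L^1(B_r(o))}\le Cr^N\quad(t\ge1).
\]
For $r$ small, the pair $(\Omega^\delta,u_0^*)$ therefore has all the required properties, except smoothness.

\smallskip\noindent
{\bf Step 2: smoothing.} Consecutive chambers in $\Omega^\delta$ are separated by a flat annular wall of zero thickness. We thicken each wall as follows. Near the wall, we push the boundaries of the two chambers inward by a smooth axial displacement of size $1/k$. We then close the gap around the window by a rim whose meridian section is smooth and convex.

This gives smooth connected axial sets $\Omega_k\subset\Omega^\delta$ with $\Omega_k\to\Omega^\delta$. They agree with $\Omega^\delta$ outside $B_r(o)$ and near the top of $A_J$. The rims are convex obstacles in the meridian plane, and they stay at a fixed distance from the axis. Hence the sets $\Omega_k$ satisfy the interior ball condition with a radius independent of $k$. By Lemma \ref{lm:weight}, condition \eqref{W} holds for $\widetilde\phi_k=\phi_{\Omega_k}$.

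Take odd data $u_{0,k}$ on $\Omega_k$ with $\Phi(u_{0,k})\to\Phi(u_0^*)$ in $W^{1,2}(\R^N)$. By Lemma \ref{lm:cont}, it only remains to prove that $\omega(u_{0,k})\subset\M_{\Omega_k}$ for $k$ large. Let $U_k\in\omega(u_{0,k})$. For every $t$, Lemmas \ref{lm:dual} and \ref{lm:cont} give
\[
\limsup_{k\to\infty}\F(\Phi(U_k))\le\alpha\,\G_\delta(v^\delta(t)).
\]
As $t\to\infty$, the right-hand side tends to $\F(\phi_{\Omega^\delta})$. Thus $\Phi(U_k)$ is an odd minimizing sequence in $\Omega^\delta$, and it approaches the dipoles of $\Omega^\delta$. We rotate $U_k$ so that $\phi_{\Omega_k}$ is a dipole of $\Omega_k$ closest to $\Phi(U_k)$ in $L^2$. Then Proposition \ref{prop:stab} applies, with limit set $\Omega^\delta$, and its right-hand side is zero. Hence $\Phi(U_k)=\phi_{\Omega_k}$ for $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
{\bf Step 1: the first pair.} For large $L$, take a smooth convex axial set $\Omega_1$ with
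\[
\{|x'|<L,\ 0<z<1\}\subset\Omega_1\subset\{|x'|<L+1,\ 0<z<1\}.
\]
The function $w=w_{\Omega_1}$ is bounded independently of $L$, by comparison with a multiple of $z(1-z)$. Testing on disjoint balls gives $\Lambda_1(\Omega_1)\le-cL^{N-1}$. Let $\chi=\max\{-1,\min\{x_1,1\}\}$. The function $\chi w$ is odd, and \eqref{LE} gives $\|\nabla(\chi w)\|_2^2=\int(w^2|\nabla\chi|^2+\alpha\chi^2w^q)\,dx$. Thus
\[
\F(\phi_{\Omega_1})\le\F(\chi w)\le\Lambda_1(\Omega_1)+CL^{N-2}<(1-\gamma)\,\Lambda_1(\Omega_1),
\]
for $L$ large. With $u_{0,1}=V_{\Omega_1}$, we obtain a good pair which satisfies {\it (ii)}.

\smallskip\noindent
{\bf Step 2: induction.} We construct good pairs $(\Omega_n,u_{0,n})$, numbers $0<\mu_n\le2^{-n}$, and open balls $B_n$ centered at the tops, with radius at most $2^{-n}$ and with $\Omega_n\setminus\overline{B_n}$ connected. Let $\mathcal U_n$ be the class of all bounded open sets $\Omega$ and data $u_0$ on $\Omega$ such that
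\[
\Omega\setminus\overline{B_n}=\Omega_n\setminus\overline{B_n},\qquad\|\Phi(u_0)-\Phi(u_{0,n})\|_{W^{1,2}(\R^N)}\le\mu_n.
\]
Recall that modifications in balls shrinking to a boundary point give convergent domains. We can thus choose $B_1$ and $\mu_1$ so small that {\it (ii)} holds throughout $\mathcal U_1$.

Given the $n$-th objects, we apply Proposition \ref{prop:step} with the ball $B_n$, with $\mu=\mu_n/2$ and with $T=n$. This gives $(\Omega_{n+1},u_{0,n+1})$ and a time $T_n'$. By Lemma \ref{lm:cont}, we can choose $B_{n+1}\subset B_n$ and $\mu_{n+1}\le\mu_n/2$ so small that every solution $v$ coming from $\mathcal U_{n+1}$ satisfies
\begin{equation}\label{visit}
\min_{t\in[n,T_n']}\|v(t)-R_aV_{\Omega_n}\|_1\le2^{-n},\qquad\mbox{for every angle }a.
\end{equation}
By construction, $\mathcal U_{n+1}\subset\mathcal U_n$.

\smallskip\noindent
{\bf Step 3: conclusion.} We define
\[
\Omega=\bigcup_n\big(\Omega_n\setminus\overline{B_n}\big).
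\]
This is an increasing union of connected axial sets, and $\Omega\setminus\overline{B_n}=\Omega_n\setminus\overline{B_n}$ for every $n$. Hence $\partial\Omega$ is smooth away from the single point of $\bigcap_n\overline{B_n}$, and $\Omega_n\to\Omega$. The functions $\Phi(u_{0,n})$ converge in $W^{1,2}(\R^N)$ to an odd function $\Phi(u_0)\in W^{1,2}_0(\Omega)$.

The pair $(\Omega,u_0)$ belongs to every $\mathcal U_n$. Thus {\it (ii)} holds, and so does \eqref{visit} for every $n$. Since $V_{\Omega_n}\to V_\Omega$ and the orbit is relatively compact, we get $\M_\Omega\subset\omega(u_0)$. Conversely, all elements of $\omega(u_0)$ are odd and have the same energy. By Proposition \ref{prop:min}, $\omega(u_0)=\M_\Omega$. The profiles $R_\vartheta V_\Omega$ with $0\le\vartheta<2\pi$ are distinct, because their positivity sets are distinct.

Finally, we replace $u_0$ by $v(1)$. This makes the datum bounded, does not increase its energy and does not change $\omega(u_0)$.
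\end{proof}

\appendix

\section{A weighted inequality}\label{app}

\begin{proof}[Proof of Lemma \ref{lm:weight}]
In this proof, $d(x)=\mathrm{dist}(x,\partial\Omega)$.

\smallskip\noindent
{\bf Step 1: a lower bound.} Let $B=B_{r_0}(y)\subset\Omega$ with $y_1\ge0$. We set
\[
\zeta(x)=e^{-a|x-y|^2}-e^{-ar_0^2},\qquad a=\frac{2(N+2)}{r_0^2}.
\]
For $x_1>0$ we have
\[
\Delta(x_1\zeta)\ge x_1\,e^{-a|x-y|^2}\big(4a^2|x-y|^2-2a(N+2)\big),
\]
which is nonnegative if $|x-y|\ge r_0/2$. Hence $-\Delta(x_1\zeta)\le C\,x_1\zeta$ in $B\cap\{x_1>0\}$. Since $q<2$, a small multiple of $x_1\zeta$ is a subsolution of \eqref{LE} there. By (F3), $\phi_\Omega\ge c\,x_1\,\mathrm{dist}(x,\partial B)$ on $B\cap\{x_1>0\}$.

Every $x\in\Omega$ with $x_1>0$ lies in a ball $B_{r_0}(y)\subset\Omega$, at distance at least $\min\{d(x),r_0\}$ from its boundary. If $y_1<0$, we reflect the ball, which only increases this distance. We conclude that
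\[
|\phi_\Omega|\ge c\,|x_1|\,d\qquad\mbox{in }\Omega.
\]

\noindent
{\bf Step 2: a measure estimate.} Let $\Sigma=\Omega\cap\{x_2=0\}$, and let $t\le r\le r_0/(8N)$. Take $x\in\Sigma$ with $d(x)<t$. By symmetry, the inner normal $\mathbf n$ at the boundary point nearest to $x$ is parallel to $\{x_2=0\}$. Thus $\langle\mathbf n,e\rangle\ge N^{-1/2}$ for one of the vectors $e=\pm e_i$, $i\ne2$. The interior ball at that boundary point gives
\[
d(x+se)\ge\frac s{2\sqrt N},\qquad\mbox{for }0\le s\le\frac{r_0}{2\sqrt N}.
\]
Consider the points of $\Sigma\cap\{d<t\}$ which correspond to the same $e$ and lie in a given ball $B_r$. On each line parallel to $e$, they form a set of diameter at most $2\sqrt N\,t$. By Fubini's Theorem, the $(N-1)$-dimensional measure of $\Sigma\cap B_r\cap\{d<t\}$ is at most $C\,t\,r^{N-2}$. As $\sigma<1$,
\[
\int_{\Sigma\cap B_r}d^{-\sigma}\,d\mathcal H^{N-1}\le C\,r^{N-1-\sigma}.
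\]
On each circle along which only $\theta$ varies, $d$ is constant. The part of such a circle where $|x_1|<t$ has length at most $2\pi t$, and the part inside $B_r$ has length at most $2\pi r$. So the integral of $|x_1|^{-\sigma}$ over the latter part is at most $Cr^{1-\sigma}$. In polar coordinates, Step 1 now shows that the measure $\mathfrak m=1_\Omega|\phi_\Omega|^{-\sigma}dx$ satisfies
\[
\mathfrak m(B_r)\le C\,r^{N-2\sigma}.
\]
This holds for all small balls and, since $\Omega$ is bounded, for all balls.

\smallskip\noindent
{\bf Step 3: conclusion.} We use the trace inequality of D. R. Adams, see \cite[Section 1.4]{Ma}. It states that, if $\mathfrak m(B_r)\le Cr^\beta$ for all balls and $N-2<\beta\le N$, then
\[
\|\psi\|_{L^p(\mathfrak m)}\le C'\,\|\nabla\psi\|_2,\qquad p=\frac{2\beta}{N-2}.
\]
We take $\beta=N-2\sigma$. Then $p>2$ and $\mathfrak m$ is finite, so H\"older's inequality ends the proof.
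\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N. D. Alikakos, R. Rostamian, Lower bound estimates and separable solutions for homogeneous equations of evolution in Banach space, J. Differential Equations, {\bf 43} (1982).

\bibitem{AP} D. G. Aronson, L. A. Peletier, Large time behaviour of solutions of the porous medium equation in bounded domains, J. Differential Equations, {\bf 39} (1981).

\bibitem{BWW} T. Bartsch, T. Weth, M. Willem, Partial symmetry of least energy nodal solutions to some variational problems, J. Anal. Math., {\bf 96} (2005).

\bibitem{BPZ} L. Brasco, F. Prinari, A. C. Zagati, A comparison principle for the Lane-Emden equation and applications to geometric estimates, Nonlinear Anal., {\bf 220} (2022).

\bibitem{BV} L. Brasco, B. Volzone, Long-time behavior for the porous medium equation with small initial energy, Adv. Math., {\bf 394} (2022), arXiv:2011.04619.

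\bibitem{Br} H. Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in {\it Contributions to Nonlinear Functional Analysis}, Academic Press, 1971.

\bibitem{BB} L. Bungert, M. Burger, Asymptotic profiles of nonlinear homogeneous evolution equations of gradient flow type, J. Evol. Equ., {\bf 20} (2020), arXiv:1906.09856.

\bibitem{DB} E. DiBenedetto, Continuity of weak solutions to a general porous medium equation, Indiana Univ. Math. J., {\bf 32} (1983).

\bibitem{FV} G. Franzina, B. Volzone, Large time behavior of fractional porous media equation, arXiv:2302.04266.

\bibitem{LP} M. Langlais, D. Phillips, Stabilization of solutions of nonlinear and degenerate evolution equations, Nonlinear Anal., {\bf 9} (1985).

\bibitem{Ma} V. Maz'ya, {\it Sobolev Spaces}, second edition, Springer, 2011.

\bibitem{Mo} Y. Morita, Reaction-diffusion systems in nonconvex domains: invariant manifold and reduced form, J. Dynam. Differential Equations, {\bf 2} (1990).

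\bibitem{PR} P. Pol\'a\v{c}ik, K. P. Rybakowski, Nonconvergent bounded trajectories in semilinear heat equations, J. Differential Equations, {\bf 124} (1996).

\bibitem{PS} P. Pol\'a\v{c}ik, F. Simondon, Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains, J. Differential Equations, {\bf 186} (2002).

\bibitem{SS} E. Sandier, S. Serfaty, Gamma-convergence of gradient flows with applications to Ginzburg-Landau, Comm. Pure Appl. Math., {\bf 57} (2004).

\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math., {\bf 118} (1983).

\bibitem{Va} J. L. V\'azquez, The Dirichlet problem for the porous medium equation in bounded domains. Asymptotic behavior, Monatsh. Math., {\bf 142} (2004).

\bibitem{VaBook} J. L. V\'azquez, {\it The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

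\end{thebibliography}

\end{document}
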